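\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}

\title{Lockeberg's conjecture for cubical polytopes and for spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lockeberg conjectured a higher-dimensional form of Balinski's theorem: if $d=d_1+\dots+d_k$, then any two vertices of a $d$-polytope are joined by $k$ independent chains of faces, of dimensions $d_1,\dots,d_k$. We prove the conjecture for cubical polytopes whenever $d$ is sufficiently large in terms of the largest $d_i$. We also show that its extension to spheres is false. For every $d\ge 6$ there is a shellable simplicial $(d-1)$-sphere in which two vertices are not joined by even two independent chains of dimension at least three.
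\end{abstract}

\maketitle

\section{Introduction}

An {\it $m$-chain} in a polytope or polytopal complex is a sequence $F_0\ldots F_\ell$ of $m$-faces in which consecutive faces meet in an $(m-1)$-face. It {\it joins} the vertices $a$ and $b$ if $a\in F_0$ and $b\in F_\ell$. Chains joining $a$ and $b$ are {\it independent} if no two of them share a further vertex. A polytope is {\it cubical} if each of its facets is a combinatorial cube. For other terminology we refer to \cite{Zie95}.

A 1-chain is a walk in the graph, so Balinski's theorem \cite{Bal61} says that any two vertices of a $d$-polytope are joined by $d$ independent 1-chains. Lockeberg proposed that these $d$ dimensions can be shared out arbitrarily; see Kalai's survey \cite{Kal04}.

\begin{conjecture}[Lockeberg]\label{conj:L}
Let $d=d_1+\dots+d_k$ with positive integers $d_i$. Any two vertices of a $d$-polytope are joined by independent chains of dimensions $d_1,\dots,d_k$.
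\end{conjecture}

Single chains have been studied extensively. Sallee \cite{Sal67} and Athanasiadis \cite{Ath09} investigated how many faces can be deleted without disconnecting a skeleton. In cubical polytopes, Bui, Pineda-Villavicencio and Ugon \cite{BPU20} used $(d-2)$-chains avoiding a given face to prove that minimum degree $\delta$ forces connectivity $\min\{\delta,2d-2\}$. They went on to prove that cubical $d$-polytopes are $\lfloor (d+1)/2\rfloor$-linked for $d\ne3$ \cite{BPU21}.

Finding several chains at once is a different problem. Two paths that meet can exchange their tails, which is the basis of Menger's theorem, but two thicker chains that meet in a vertex cannot. We know of no earlier result that gives two independent 2-chains in all cubical polytopes of large dimension. Our first theorem gives the full number predicted by Lockeberg.

\medskip
\noindent{\bf Theorem} (Chain Theorem). {\it For every $m$ there is a number $d_0$ such that Conjecture~\ref{conj:L} holds for all cubical $d$-polytopes with $d\ge d_0$ and all partitions of $d$ into parts of size at most $m$.}
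\medskip

For instance, if $d$ is large, any two vertices of a cubical $d$-polytope are joined by $\lfloor d/3\rfloor$ independent chains of 3-cubes.

\begin{remark}
The sum of the dimensions cannot be increased. An $m$-chain starting at $a$ contains at least $m$ neighbours of $a$, and a vertex of the $d$-cube has only $d$ neighbours.
\end{remark}

Balinski's theorem remains true for simplicial spheres \cite{Bar73}, and our proof of the chain theorem is combinatorial. It is therefore natural to look for a combinatorial or topological proof of Conjecture~\ref{conj:L}. Our second theorem shows that no proof can extend even to shellable spheres.

\medskip
\noindent{\bf Theorem} (Sphere Theorem). {\it For every $d\ge6$ there is a shellable simplicial $(d-1)$-sphere with vertices $a$ and $b$ such that any two chains of dimension at least three joining $a$ and $b$ have a third vertex in common.}
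\medskip

Thus, for spheres, the conjecture fails for every partition with two parts of size at least three, and no amount of spare dimension repairs it. We do not claim that these spheres are polytopal, and we do not settle Conjecture~\ref{conj:L} for general convex polytopes. The sphere theorem does single out a weak form of it that already requires more than shellability.

\begin{problem}
Is there a $d$ such that any two vertices of any convex $d$-polytope are joined by two independent 3-chains?
\end{problem}

Both proofs treat independent chains as a colouring of vertices. The difficulty is that a route from $a$ to $b$ may have to return to vertices whose colours are already fixed. In a cubical polytope, each step to an adjacent facet replaces half of the vertices, and this leaves enough freedom for a random colouring to succeed. In a simplicial sphere a step may replace a single vertex. We exploit this to encode a hypergraph that has no proper 2-colouring.

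\section{Preliminary results}

We write $[1,k]$ for $\{1,\dots,k\}$. The {\it star} of a face consists of the facets containing it, together with their faces. A {\it facet-ridge path} is a chain of facets. We use the following standard facts about polytopes \cite{Sal67,Zie95}.
\begin{itemize}
\item For $m\ge1$, any two $m$-faces lie on an $m$-chain.
\item Any two facets containing a given face are joined by a facet-ridge path in its star.
\item Deleting the vertices of a proper face leaves the graph connected.
\end{itemize}
The distance between two vertices in the graph of a cube is the dimension of the smallest face containing both. In a cubical polytope it is therefore the same in every proper face containing the two vertices.

We also need the Lov\'asz local lemma \cite[Ch.~5]{AS} and McDiarmid's inequality \cite{McD89}.

\begin{proposition}\label{prop:prob}
Consider finitely many independent random variables.
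\begin{enumerate}[(i)]
\item Let each of finitely many events $A_i$ be determined by a set of the variables, and write $i\sim j$ if $i\ne j$ and the two sets meet. Suppose there are weights $x_i\in(0,1)$ with $\Pr(A_i)\le x_i\prod_{j\sim i}(1-x_j)$ for all $i$. Then with positive probability no $A_i$ occurs.
\item If $f$ depends on at most $N$ of the variables, and changing one of them changes $f$ by at most $c$, then $\Pr(f\ge \mathbb E f+t)\le\exp(-2t^2/(Nc^2))$ for $t>0$.
\end{enumerate}
\end{proposition}

A vertex {\it enters} a facet-ridge path $C_0\ldots C_T$ at step $t$ if it lies in $C_t$, and either $t=0$ or it does not lie in $C_{t-1}$. The next proof follows the recursion behind Larman's diameter bound \cite{Lar70}.

\begin{lemma}\label{lem:larman}
Let $C$ and $C'$ be facets of a $d$-polytope that contain a face $G$ of dimension $d-1-j\ge0$. They are joined by a path of distinct facets containing $G$ that no vertex enters more than $3^j$ times.
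\end{lemma}

\begin{proof}
This is clear for $j\le1$, so let $j\ge2$. Call a face a {\it cover} if it contains $G$ and has dimension $\dim G+1$. Every ridge containing $G$ contains a cover. Hence there is a sequence of covers $G_1,\dots,G_s$ with $G_1\subseteq C$ and $G_s\subseteq C'$ in which consecutive covers lie in a common facet. Take a shortest one.

Choose a facet $J_i\supseteq G_i\cup G_{i+1}$ for $1\le i<s$, and put $J_0=C$ and $J_s=C'$. By induction, join $J_{i-1}$ to $J_i$ in the star of $G_i$, and concatenate these $s$ paths.

A vertex of $G$ enters the result once. For a vertex $v\notin G$ on the result, choose a cover $H$ in the smallest face containing $G$ and $v$. If $v$ occurs in the $i$th path, then $H$ and $G_i$ lie in a common facet. By minimality this happens for at most three values of $i$, so $v$ enters at most $3\cdot3^{j-1}$ times. Finally, cutting out the part between two occurrences of a facet creates no entries.
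\end{proof}

A vertex may still stay on this path for arbitrarily many steps. In a cubical polytope we can discard such vertices at the cost of two dimensions.

\begin{lemma}\label{lem:corridor}
Let $C$ and $C'$ be facets containing a vertex $o$ of a cubical $d$-polytope, $d\ge3$. There is a sequence of faces in the star of $o$, beginning with $C$ and ending with $C'$, such that
\begin{enumerate}[(i)]
\item every term has dimension at least $d-3$;
\item of any two consecutive terms, one contains the other; and
\item no vertex lies in more than $5\cdot 3^{d-1}+1$ terms.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the path $C_0\ldots C_T$ of Lemma~\ref{lem:larman} with $G=\{o\}$. Put $N_0=C_0$. For $t\ge1$, let $N_t$ be the facet of the cube $C_t$ opposite to $R_t=C_{t-1}\cap C_t$. All vertices of $N_t$ enter at step $t$.

The ridges $R_t$ are distinct, so $L_t=N_{t-1}\cap R_t$ has dimension at least $d-3$. Let $L_t'$ be the copy of $L_t$ in $N_t$, and let $M_t$ be the face of $C_t$ whose vertices are those of $L_t$ and $L_t'$. The sequence
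\[N_0\supseteq L_1\subseteq M_1\supseteq L_1'\subseteq N_1\supseteq L_2\subseteq\dots\subseteq N_T\subseteq C_T\]
satisfies (i) and (ii). Apart from the last term, each occurrence of a vertex is due to its lying in some $N_t$. Each $N_t$ accounts only for occurrences in $M_t$, $L_t'$, $N_t$, $L_{t+1}$ and $M_{t+1}$. This gives (iii).
\end{proof}

\section{Chains in the cube}

In this section and the next, $m$ is fixed, $p=2m+4$, and $d$ is large. Constants in the $O$-notation may depend on $m$.

Let $K$ be a cube of dimension between $d-3$ and $d-1$, some of whose vertices are declared {\it open}. A face is open if all its vertices are. A {\it translate} of a face $H$ is the face opposite to $H$ in a face of dimension $\dim H+1$. Distinct translates of $H$ are disjoint.

A vertex $v$ is {\it good} if every $p$-face of $K$ containing $v$ has an open translate, and {\it bad} otherwise. This depends only on the vertices within distance $p+1$ of $v$, of which there are at most $d^{p+1}$. A face is {\it near} $v$ if it lies in an $(m+1)$-face of $K$ containing $v$.

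\begin{lemma}\label{lem:local}
Let $\mu\in[1,m]$ and let $v$ be good. Then some open $\mu$-face is near $v$. Moreover, if $v'$ is within distance two of $v$, and $F$ and $F'$ are open $\mu$-faces near $v$ and $v'$ respectively, then $F$ and $F'$ lie on a chain of open $\mu$-faces.
\end{lemma}

\begin{proof}
An open translate of a $p$-face through $v$ contains a neighbour of $v$, and its $\mu$-faces through this neighbour are near $v$.

Since $(m+1)+2+(m+1)=p$, some $p$-face contains $v$, $F$ and $F'$. Let $H$ be an open translate of it. Each of $F$ and $F'$ spans an open $(\mu+1)$-face with its copy in $H$. We join $F$ to its copy inside the first of these faces, continue inside $H$ to the copy of $F'$, and finish inside the second.
\end{proof}

A {\it slice} of $K$ is the set $S$ of vertices at distance $r$ from some vertex, where $0.3d\le r\le0.7d$. Then $|S|\ge2^{d/2}$. We make $S$ into a graph, a Johnson graph, by joining vertices at distance two in $K$. A vertex of $S$ is {\it central} if it lies in a connected set of more than $|S|/2$ good vertices of $S$. Any two central vertices are joined by a path of good vertices in $S$.

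\begin{proposition}\label{prop:random}
Fix $q\ge1$. Let $S$ be a slice of $K$ and let $Z$ be a set of at most $d^3$ vertices. Suppose that vertices are open independently, and that every vertex outside $Z$ within distance $p+1$ of $S$ is open with probability at least $1/q$. Then the following hold for large $d$.
\begin{enumerate}[(i)]
\item With probability at least $1-e^{-d^2}$, all but at most $2|S|/d$ vertices of $S$ are central.
\item If $x\in S$ has at most $\sqrt d$ vertices of $Z$ within distance $10p$, then $x$ is central with probability at least $1-d^{-3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $v\in S$ {\it crowded} if more than $\sqrt d$ vertices of $Z$ are within distance $p+1$ of it. There are at most $d^{p+4}$ crowded vertices. If $v$ is not crowded, every $p$-face through $v$ has at least $d/2$ translates avoiding $Z$. So $v$ is bad with probability at most
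\[d^p\bigl(1-q^{-2^p}\bigr)^{d/2}\le d^{-6}.\]

(i). The expected number of bad vertices in $S$ is at most $|S|/(2d^2)$. This number depends on at most $|S|d^{p+1}$ vertices, each of which affects it by at most $d^{p+1}$. By Proposition~\ref{prop:prob}(ii), it exceeds $|S|/d^2$ with probability at most
\[\exp\bigl(-|S|/(2d^{3p+7})\bigr)\le e^{-d^2}.\]

Suppose that at most $|S|/d^2$ vertices of $S$ are bad. Choose $x,y\in S$ independently and uniformly, and then a uniformly random shortest path $\gamma$ between them in the graph $S$. This path has at most $d$ vertices. By symmetry it contains a given vertex with probability at most $d/|S|$, and so it contains a bad vertex with probability at most $1/d$. If $x$ is not central, then $\gamma$ must contain a bad vertex for at least half of the choices of $y$. Hence at most $2|S|/d$ vertices are not central.

(ii). Now fix $x$, and choose $y$ and $\gamma$ as before. The number of vertices at distance $j$ from $x$ in the graph $S$ is $\nu_j=\binom rj\binom{\dim K-r}{j}$, a unimodal sequence. The symmetries of $S$ fixing $x$ permute these vertices transitively. Each of them therefore lies on $\gamma$ with probability
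\[\frac{1}{|S|\,\nu_j}\sum_{i\ge j}\nu_i .\]

A crowded vertex has $j>4p$, by the hypothesis on $x$. For such $j$ the displayed probability is at most $1/\nu_{4p}$ if $\nu_j\ge \nu_{4p}$. Otherwise it is at most $d/|S|$, by unimodality. In both cases it is at most $d^{-4p}$.

Taking the open vertices at random as well, $\gamma$ contains a bad vertex with probability at most $d^{p+4}d^{-4p}+d\cdot d^{-6}\le d^{-4}$. As in (i), the probability that $x$ is not central is at most twice this.
\end{proof}

\section{Cubical polytopes}

Let $P$ be a cubical $d$-polytope, put $n=d-1$, and let $d=d_1+\dots+d_k$ with every $d_c\in[1,m]$. In particular $k\ge d/m\ge6$. Near $a$ and $b$ there may be no vertex to spare, so we build the ends of the chains explicitly.

Let $C$ and $C'$ be adjacent facets containing $a$. Together they contain $d$ edges at $a$, which we call {\it directions}. Two directions are {\it exclusive}, in that each lies in only one of the two facets. We identify the vertices of $C\cup C'$ with the sets of directions that do not contain both exclusive ones, so that $a=\emptyset$.

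Given distinct directions $j_1,j_2,\dots$ in one of the two facets, let $F_i$ be the face with vertex set
\[\bigl\{X:\{j_1,\dots,j_i\}\subseteq X\subseteq\{j_1,\dots,j_{i+\mu}\}\bigr\}.\]
Then $F_0\ldots F_t$ is a $\mu$-chain. We call it a {\it ladder} at $a$ of length $t$, and call $\{j_1,\dots,j_t\}$ its {\it tip}. For $\mu\le m$, a ladder has $O(1)$ vertices of each cardinality. Consequently,
\begin{equation}\label{eq:ball}
\text{a ball of radius $O(1)$ in a facet of $P$ contains $O(1)$ vertices of any ladder.}
\end{equation}

\begin{lemma}\label{lem:ends}
Let $C,C'$ be adjacent facets containing $a$ but not $b$, and let $E,E'$ be adjacent facets containing $b$ but not $a$. For each $c\in[1,k]$ there are ladders of dimension $d_c$ at $a$ and at $b$, lying in these facets and having any prescribed lengths between $n/3$ and $2n/3$, such that the following hold.
\begin{enumerate}[(i)]
\item Ladders with different indices $c$ share no vertex other than $a$ and $b$.
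\item In any of the four facets, only $O(1)$ ladder vertices lie within distance $10p$ of the tip of a ladder constructed in that facet.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the four intersections of $C$ or $C'$ with $E$ or $E'$ is a face that avoids $a$. If it is nonempty, its vertices all contain a common direction at $a$. We can therefore choose six {\it special} directions at $a$, including the exclusive ones, so that every vertex of $(C\cup C')\cap(E\cup E')$ contains a special direction. Do the same at $b$. Number the special directions from 1 to 6 at each end, so that two leading to the same common neighbour of $a$ and $b$ receive the same number.

Divide a cycle of $d-6$ positions into arcs $D_1,\dots,D_k$, where $|D_c|=d_c-1$ for $c\le 6$ and $|D_c|=d_c$ for $c>6$. Place the nonspecial directions at $a$ in these positions uniformly at random. For $c>6$, the $c$th ladder takes the directions in cyclic order from the beginning of $D_c$. For $c\le6$, it first takes the $c$th special direction and then proceeds in the same way, starting at a fixed position if $D_c$ is empty. We call these six ladders special. Make the same construction at $b$, independently.

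We first compare the ladders at $a$. A vertex containing a special direction lies on at most one of them. Any other vertex $X\ne\emptyset$ of the $c$th ladder leaves exactly one gap of more than $m$ consecutive positions on the cycle, and the element of $X$ following this gap lies in $D_c$. So $X$ determines $c$.

Next suppose that a vertex $v$ lies on a ladder at $a$ and on a ladder at $b$. Then both ladders are special. At $a$, the vertex $v$ consists of a special direction and a set $X$ of nonspecial ones; at $b$ it consists of a special direction and a set $X'$.

Fix the ladders at $b$. The special ones have $O(d)$ vertices, and by \eqref{eq:ball} only $O(1)$ of these have $|X|=1$. A given vertex of this form lies on a ladder at $a$ with probability $O\bigl(1/\binom{d-6}{|X|}\bigr)$, and never does so if $|X|>0.7d$. Hence a common vertex with $X\ne\emptyset$ exists with probability $O(1)\cdot O(d^{-1})+O(d)\cdot O(d^{-2})$. The same holds for $X'$. We may thus choose the ladders so that every such $v$ has $X=X'=\emptyset$. By our numbering, the two ladders through $v$ then have the same index. This proves (i).

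For (ii), consider a tip $x$ at $a$. The twelve special ladders contribute $O(1)$ vertices by \eqref{eq:ball}, and the other ladders at $b$ avoid $C\cup C'$. Up to one direction, $x$ is an arc of the cycle of length between $0.3d$ and $0.7d$. Only $O(1)$ arcs are within distance $10p+m$ of it, and all of them are nonempty. Each such arc is the set $\{j_1,\dots,j_i\}$ for at most one face $F_i$ of a nonspecial ladder at $a$. So these ladders also contribute $O(1)$ vertices.
\end{proof}

\begin{theorem}[Chain Theorem]\label{thm:chain}
Let $d$ be sufficiently large in terms of $m$, and let $d=d_1+\dots+d_k$ with every $d_c\in[1,m]$. Then any two vertices $a$ and $b$ of a cubical $d$-polytope are joined by independent chains of dimensions $d_1,\dots,d_k$.
\end{theorem}

\begin{proof}
Suppose first that $ab$ is an edge, and take two adjacent facets containing it. Partition their $d$ directions at $a$ into sets of sizes $d_1,\dots,d_k$, putting $ab$ in the first set and separating the exclusive directions. The first set spans a face containing $a$ and $b$, which is the first chain. For $c>1$, the $c$th set and $ab$ span a $(d_c+1)$-cube. Take its facet containing $a$ but not $b$, then a facet containing neither, then the facet containing $b$ but not $a$. These chains are independent.

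Assume now that $ab$ is not an edge. In the dual polytope, the facets containing $a$ but not $b$ are the vertices of a $(d-1)$-polytope outside a face of dimension at most $d-3$. There are at least two of them and they induce a connected graph. Hence facets $C,C'$ as in Lemma~\ref{lem:ends} exist, and so do $E,E'$.

\medskip
\noindent{\bf The route.}
Let $a=o_1,\dots,o_s=b$ be a shortest sequence of vertices in which $o_i$ and $o_{i+1}$ lie in a common facet $J_i$. By minimality, the stars of $o_i$ and $o_l$ have no common vertex if $|i-l|>2$. Put $J_0=C$ and $J_s=E$.

For each $i\in[1,s]$, take the sequence given by Lemma~\ref{lem:corridor} from $J_{i-1}$ to $J_i$ in the star of $o_i$. Put $C',\,C\cap C'$ in front of the first sequence, and $E\cap E',\,E'$ after the last. By a {\it term} we mean a term of one of these $s$ sequences. Each vertex lies in at most $3^{d+2}$ terms, so each term meets at most $6^{d+2}$ terms.

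For a vertex $v$ in the star of $o_i$, let $g_i(v)$ be the dimension of the smallest face containing $o_i$ and $v$. We take the {\it height} $h_i$ to be either $g_i$ or $n-g_i$. On each facet containing $o_i$, the height is then the distance from a vertex, namely $o_i$ or its opposite. Let $h_1=g_1$, and choose each $h_{i+1}$ in turn so that on $J_i$ the two vertices defining $h_i$ and $h_{i+1}$ are at distance at most $n/2$.

Assign to each colour $c\in[1,k]$ an integer $r_c$ between $n/3$ and $2n/3$, using no integer more than four times. For a term $K$ of the $i$th sequence put
\[S(K,c)=\{v\in K: h_i(v)=r_c\}.\]
On $K$, the height is the distance from a vertex plus a constant between 0 and 2. So $S(K,c)$ is a slice of $K$.

\medskip
\noindent{\bf The colouring.}
Choose ladders by Lemma~\ref{lem:ends} so that the $c$th tip at $a$ has $h_1=r_c$ and the $c$th tip at $b$ has $h_s=r_c$. Let $Z$ be the set of all ladder vertices, so that $|Z|\le d^3$. Give colour $c$ to the vertices of the two ladders with index $c$, except that $a$ and $b$ stay uncoloured.

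For $v\notin Z$, let the {\it list} of $v$ consist of the colours $c$ such that $|h_i(v)-r_c|\le p+1$ for some $i$ for which $h_i(v)$ is defined. There are at most three such $i$, so each list has at most $q=12(2p+3)$ colours, however large $k$ is. Every vertex with a nonempty list chooses a colour from it, uniformly and independently. When we deal with the colour $c$, the open vertices are those of colour $c$. Proposition~\ref{prop:random} then applies to every slice $S(K,c)$.

We now single out some vertices of the slices, called {\it anchors}. Each tip is an anchor for its colour, in a term among $C',C,E,E'$ that contains its ladder.

We also need anchors where the height changes. Let $1\le i<s$, and let the vertices $u$ and $u'$ defining $h_i$ and $h_{i+1}$ on $J_i$ differ in $\ell\le n/2$ coordinates. Obtain $x$ from $u$ by changing $\lfloor\ell/2\rfloor$ of these coordinates and $r_c-\lfloor \ell/2\rfloor$ of the others. Among the others, at least $n/12-1$ are changed and at least $n/12-1$ are not. So there are exponentially many choices, and we take one at distance more than $10p+1$ from every vertex of $Z$ in $J_i$.

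We have $h_i(x)=r_c$ and $h_{i+1}(x)\in\{r_c,r_c+1\}$. Hence some $x'\in J_i$ within distance one of $x$ has $h_{i+1}(x')=r_c$. We make $x$ an anchor for $c$ in the last term of the $i$th sequence, and $x'$ an anchor for $c$ in the first term of the next. Every anchor satisfies the hypothesis of Proposition~\ref{prop:random}(ii).

\begin{claim}\label{cl:colouring}
There is a colouring in which every anchor is central in its slice, and every slice $S=S(K,c)$ has at most $2|S|/d$ noncentral vertices.
\end{claim}

\begin{claimproof}
For each term, consider the event that one of its slices has too many noncentral vertices. It has probability at most $de^{-d^2}$, and we give it weight $7^{-d}$. For each member of the list $C',J_0,\dots,J_s,E'$, consider the event that one of its at most $2d$ anchors is not central. It has probability at most $2d^{-2}$, and we give it weight $1/2$.

Every event depends only on the colours in one term. That term lies in the star of some $o_i$, so it meets at most eight members of the list. For every event, the product in Proposition~\ref{prop:prob}(i) is therefore at least
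\[2^{-8}\bigl(1-7^{-d}\bigr)^{6^{d+2}}\ge2^{-9}.\]
The local lemma applies for large $d$.
\end{claimproof}

Fix such a colouring and a colour $c$. Call two open $d_c$-faces equivalent if they lie on a chain of open $d_c$-faces. By Lemma~\ref{lem:local}, each term $K$ has open $d_c$-faces near the central vertices of $S(K,c)$, and all of them lie in one equivalence class $\mathcal D(K)$.

\begin{claim}\label{cl:class}
The class $\mathcal D(K)$ is the same for all terms $K$.
\end{claim}

\begin{claimproof}
Let $K'\subseteq K$ be consecutive terms of one sequence. Fixing a coordinate reduces the size of a slice by a factor of at most four, so $|S(K,c)|\le16\,|S(K',c)|$. By Claim~\ref{cl:colouring}, some vertex is central in both slices. An open $d_c$-face near it in $K'$ is also near it in $K$, and thus $\mathcal D(K')=\mathcal D(K)$. To pass from one sequence to the next, apply Lemma~\ref{lem:local} in $J_i$ to the anchors $x$ and $x'$.
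\end{claimproof}

The last face of each ladder with index $c$ is open and contains its tip, which is central. By Claim~\ref{cl:class}, these two last faces are equivalent. We obtain a $d_c$-chain joining $a$ and $b$ all of whose other vertices have colour $c$. The chains for different colours are independent.
\end{proof}
\setcounter{claim}{0}

\section{Simplicial spheres}

Fix $d\ge6$ and again put $n=d-1$. We build the sphere from a sequence of cross-sections, using the relation between shellings and bistellar flips studied by Pachner \cite{Pac91}. Faces are now identified with their vertex sets, and $*$ denotes the join.

A {\it section} is a simplicial $(d-2)$-sphere. Suppose that a nonempty face $\sigma$ of a section has link $\partial\tau$, where $\tau$ is not a face. The {\it flip} at $\sigma$ replaces $\sigma*\partial\tau$ by $\partial\sigma*\tau$. The faces it destroys contain $\sigma$, and those it creates contain $\tau$. If $\sigma$ is a facet, the flip {\it stacks} a new vertex on $\sigma$.

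A {\it sweep} is a sequence of sections, each obtained from the previous one by a flip, in which no face is created after it has been destroyed. The reverse of a sweep is a sweep.

A section is {\it polytopal} if it is the boundary of a simplicial polytope. Polytopality is preserved by stellar subdivisions and connected sums, and it passes to links. A polytopal sphere is shellable, and so is the ball left after removing a facet or all the facets at a vertex \cite[Lecture~8]{Zie95}.

\begin{lemma}\label{lem:sweep}
Let $\Sigma_0,\dots,\Sigma_N$ be a sweep between polytopal sections. There is a shellable simplicial $(d-1)$-sphere $\Delta$, containing all the $\Sigma_t$ and two further vertices $a$ and $b$, in which every $m$-chain joining $a$ and $b$ contains an $(m-1)$-face of every $\Sigma_t$.
\end{lemma}

\begin{proof}
Start with the ball $\Delta_0=a*\Sigma_0$. If the $t$th flip is given by $\sigma$ and $\tau$, add the simplex $\sigma\cup\tau$ to obtain $\Delta_t$. Since $\tau$ lies in no earlier section, this simplex meets $\Delta_{t-1}$ exactly in $\sigma*\partial\tau$. So $\Delta_t$ is a shellable ball with boundary $\Sigma_t$. Adding $b*\Sigma_N$, in the order of a shelling of $\Sigma_N$, completes a shellable sphere $\Delta$.

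A chain joining $a$ and $b$ starts in $\Delta_t$ and ends outside it. Its first face outside $\Delta_t$ meets the preceding face in an $(m-1)$-face of $\partial\Delta_t=\Sigma_t$.
\end{proof}

To {\it cone off} a shellable $(d-2)$-ball $B$ in a section is to replace it by $x*\partial B$, where $x$ is a new vertex. This can be done by a sweep. Indeed, let $F_1,F_2,\dots$ be a shelling of $B$, and let $R_i$ be the minimal face of $F_i$ lying in no earlier facet. Perform in turn the flips with $\sigma=F_i\setminus R_i$ and $\tau=R_i\cup\{x\}$. After $i$ flips, the ball $F_1\cup\dots\cup F_i$ has been coned off. Every face created contains $x$ and is created only once.

Coning off the star of a vertex $v$ {\it renames} $v$ as $x$. Every face destroyed in a renaming contains $v$.

Fix a finite set $U$ of {\it marked} vertices, and call a nonempty face marked if it is a subset of $U$. The next lemma allows us to ignore the history of all other faces, as well as the names of unmarked vertices.

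\begin{lemma}\label{lem:splice}
Suppose that polytopal sections $\Pi_0,\dots,\Pi_N$ are joined consecutively by sweeps, and that in their concatenation no marked face is created after it has been destroyed. Then a single sweep runs from $\Pi_0$ to $\Pi_N$ through all the $\Pi_i$, up to the names of unmarked vertices.
\end{lemma}

\begin{proof}
Change names so that no two of the given sweeps share an unmarked vertex. At each intermediate $\Pi_i$, pass from one sweep to the next by renaming the unmarked vertices one at a time. This does not affect marked faces.

A face destroyed in a renaming never returns, and a face created in a renaming has not occurred before. So a face that is destroyed and later created must occur in two different given sweeps. It is then marked, contrary to the hypothesis.
\end{proof}

We next show that marked vertices can be rearranged freely once the marked edges have been given up.

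Let $\Theta$ be the polytopal section that is the join of a cycle of length $|U|+3$ with the boundary of a simplex on $d-2$ vertices, all vertices being unmarked. Its facets are indexed by pairs $(e,z)$, where $e$ is an edge of the cycle and $z$ is the omitted vertex of the simplex. Fix a facet $G_0=(e_0,z_0)$. Choose distinct facets $G_u=(e_u,z_0)$ for $u\in U$, with $e_u$ disjoint from $e_0$. From any facet adjacent to $G_0$ we can reach $G_u$, without visiting $G_0$ or another $G_v$, by using facets with $z\ne z_0$. For $W\subseteq U$, let $\Theta_W$ be obtained by stacking each $u\in W$ on $G_u$.

\begin{lemma}\label{lem:store}
Let $W$ be a set of marked vertices of a polytopal section $\Sigma$. Then $\Sigma$ can be turned into $\Theta_W$ by a succession of sweeps between polytopal sections that create no marked face.
\end{lemma}

\begin{proof}
Rename the marked vertices outside $W$ as unmarked ones. By repeatedly stacking unmarked vertices, we may assume that $\Sigma$ has a facet $F$ without marked vertices. Pass to the connected sum of $\Sigma$ and $\Theta$ along $F$ and $G_0$. To do so, stack an unmarked vertex on $F$ and reverse the sweep that cones off the ball $\Theta\setminus\{G_0\}$.

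We now move the vertices of $W$ one at a time. In $\Sigma$, take a shortest facet-ridge path from $F$ to a facet $F'$ that still contains a marked vertex. Then $F'$ contains exactly one marked vertex $u$. With an unmarked vertex $x$, cone off the ball formed by the facets at $u$ other than $F'$. The effect is to rename $u$ as $x$ and to stack $u$ on the renamed facet $F'$.

A stacked vertex can be moved to an adjacent facet. Suppose that $u$ is stacked on $\rho\cup\{y\}$ and that $\rho\cup\{y'\}$ is the other facet on the ridge $\rho$. The flip with $\sigma=\rho$ and $\tau=\{u,y'\}$ gives the stellar subdivision of $\rho$ with vertex $u$. The flip with $\sigma=\{u,y\}$ and $\tau=\rho$ then leaves $u$ stacked on $\rho\cup\{y'\}$. All three sections are polytopal. If the two facets have no marked vertices, neither flip creates a marked face.

In this way we move $u$ back along the path into $\Theta$, and on to $G_u$. When all of $W$ has been moved, we cone off the ball $\Sigma\setminus\{F\}$ with an unmarked vertex and remove that vertex by a flip. The result is $\Theta_W$.
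\end{proof}

The obstruction itself comes from an observation that Pach, Tardos and T\'oth \cite{PTT09} used to construct indecomposable coverings. In a rooted tree, a set containing a child of every inner node contains a whole path from a child of the root to a leaf. We arrange for every such path, and every set of children, to meet all the triangles of some section.

\begin{theorem}[Sphere Theorem]\label{thm:sphere}
For every $d\ge6$ there is a shellable simplicial $(d-1)$-sphere with vertices $a$ and $b$ that are not joined by two independent chains of dimension at least three.
\end{theorem}

\begin{proof}
To insert a {\it fan} with {\it apex} $v$ in a facet $\rho\cup\{v\}$, stack $w_1$ on this facet, then $w_2$ on $\rho\cup\{w_1\}$, and so on. Every face contains at most two of the $w_i$. The neighbours of $w_i$ are the vertices of $\rho$ and its neighbours in the sequence $v,w_1,w_2,\dots$. A fan {\it holds} the marked vertices $u_1,\dots,u_j$ if $w_1,w_2,\dots$ is the sequence $x_1,u_1,\dots,x_j,u_j$ with all $x_i$ unmarked. The marked neighbours of each $u_i$ then lie in $\rho$.

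\medskip
\noindent{\bf The tree.}
Call the $2n$ vertices $\pm1,\dots,\pm n$ of the $n$-dimensional cross-polytope {\it slots}. Identify each facet with the set of indices that appear in it with a plus sign. With indices modulo $n$, assign to the slot $+i$ the facets $\{i,i+1\}$ and $[1,n]\setminus\{i+1\}$. Assign to the slot $-i$ the facets $\{i+1\}$ and $[1,n]\setminus\{i,i+1\}$. These $4n$ facets are distinct because $n\ge5$, and the two assigned to a slot meet exactly in that slot.

We define an ordered rooted tree of depth $2n$. Every node $u$ other than the root has a slot $s(u)$ and a facet $\Phi(u)$, which is one of the two assigned to $s(u)$. A slot is {\it free} at a node if it is not the slot of that node or of an ancestor. For each free slot and each of its two facets, the node has a {\it class} of $d$ children with that slot and that facet.

The children are ordered class by class. If the free slots are $s_1,s_2,\dots$, we list the two classes of $s_1$, then those of $s_2$, and so on. We do this so that the facet of the second class of $s_i$ does not contain $s_{i+1}$.

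Let $U$ be the set of nodes other than the root. Order all nodes by depth-first search, with each node before its descendants. A {\it branch} is the set of nodes of $U$ on a path from the root to a leaf. It has exactly one node with each slot.

\medskip
\noindent{\bf The sections for the branches.}
Number the branches $1,\dots,L$ in order. To obtain the section $A_i$, take the boundary of the cross-polytope and put each node of the $i$th branch in its slot. Call a node {\it finished} if it lies on an earlier branch but not on the $i$th. In each of the $4n$ assigned facets $\Phi$, insert a fan that holds the finished nodes $u$ with $\Phi(u)=\Phi$, the most recently finished first. Its apex is the slot to which $\Phi$ is assigned.

The section $A_i$ is polytopal, and each of its triangles contains a node of the $i$th branch.

\begin{claim}\label{cl:first}
We can pass from $A_1$ through all the $A_i$ to $A_L$ by sweeps between polytopal sections, without creating a marked face that has been destroyed. Every marked face that occurs is a face of some $A_i$.
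\end{claim}

\begin{claimproof}
Let $u$ lie on the $i$th branch but not on the next. Consider the facets at $u$ outside the subdivided facet $\Phi(u)$. They form a cone over the complement, in the link of $u$, of a facet or of the star of a vertex. This ball is shellable, and we cone it off with an unmarked vertex $x$. Now $x$ occupies the slot $s(u)$, and $u$ is the first vertex of the fan in $\Phi(u)$. Repeat the operation with $x$ in place of $u$, so that the fan begins with $x,u$ and the slot is again occupied by an unmarked vertex.

Do this for every such $u$. No marked face is created. Then rename the unmarked occupants of slots as the new nodes of the next branch. This gives $A_{i+1}$ and destroys no marked face. A marked face can only be created in the renaming that introduces the last of its nodes, and the claim follows.
\end{claimproof}

Call two nodes {\it strangers} if they are adjacent in no $A_i$. A marked edge of $A_i$ either lies in the $i$th branch, or joins a finished node $u$ to a node of that branch whose slot is in $\Phi(u)\setminus\{s(u)\}$. Hence $u$ and $v$ are strangers in each of the following cases:
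\begin{enumerate}[(a)]
\item $s(u)=s(v)$;
\item $u$ precedes $v$ and is not an ancestor of $v$, and $s(v)\notin\Phi(u)$.
\end{enumerate}
For (b), note that $u$ is finished in every section $A_i$ that contains $v$.

\begin{claim}\label{cl:strangers}
Let $y$ be an inner node. Two children of $y$ in the same class or in consecutive classes are strangers. If the parent of a node $v$ comes after $y$, then some class of children of $y$ consists of strangers to $v$.
\end{claim}

\begin{claimproof}
The first assertion follows from (a), (b) and the order of the classes. For the second, if $s(v)$ is free at $y$, take a class with slot $s(v)$ and use (a). Otherwise $v$ is not a descendant of $y$. Since it comes after $y$, it comes after all descendants of $y$. Take any slot that is free at $y$. One of its two facets avoids $s(v)$, and (b) applies to the corresponding class.
\end{claimproof}

\noindent{\bf The sections for the children.}
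Let $u_1,\dots,u_M$ be the children of an inner node $y$, in order. Form the stacked $n$-polytope glued from the simplices $\{u_j,\dots,u_{j+n}\}$. Its edges join children in the same class or in consecutive classes. Each class is one of these simplices, and omitting its second vertex gives a facet of the polytope.

Obtain the section $B_y$ from the boundary of this polytope by inserting a fan in each of these facets. The fans hold all nodes $v$ whose parents come after $y$. We place each $v$ in the fan of a class of strangers to $v$, which is possible by Claim~\ref{cl:strangers}. The section $B_y$ is polytopal, and each of its triangles contains a child of $y$.

Every marked edge of $B_y$ joins strangers, so it lies in no $A_i$. It also lies in no other section $B_{y'}$, because $y$ is the earliest of the parents of its ends.

\begin{claim}\label{cl:all}
Up to the names of unmarked vertices, a single sweep between polytopal sections passes through all the sections $A_i$ and $B_y$.
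\end{claim}

\begin{claimproof}
Begin with the sweeps of Claim~\ref{cl:first}, and then visit the $B_y$ in the order of $y$. The section $A_L$ contains all of $U$, and the set $W$ of marked vertices of each $B_y$ is contained in the preceding section. By Lemma~\ref{lem:store}, we can go from that section to $\Theta_W$ without creating marked faces. By the same lemma in reverse, we can go from $\Theta_W$ to $B_y$ without destroying any.

A marked face created on the way to $B_y$ is therefore a face of $B_y$ with at least two vertices. Every marked face that occurred before this visit to $\Theta_W$ is a face of some $A_i$ or of an earlier $B_{y'}$. These sections share no marked edge with $B_y$. So no marked face is created after being destroyed, and Lemma~\ref{lem:splice} applies.
\end{claimproof}

Let $\Delta$, $a$ and $b$ be given by Lemma~\ref{lem:sweep} for the sweep of Claim~\ref{cl:all}. Consider two chains of dimension at least three joining $a$ and $b$. Each contains a triangle of every $A_i$ and of every $B_y$. The first chain thus contains a child of every inner node, and by following such children from the root we find a branch all of whose nodes lie on it. The second chain contains a node of that branch. Hence the two chains are not independent.
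\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{Ath09} C. A. Athanasiadis, \emph{On the graph connectivity of skeleta of convex polytopes}, Discrete Comput. Geom. \textbf{42} (2009), 155--165.

\bibitem{Bal61} M. L. Balinski, \emph{On the graph structure of convex polyhedra in $n$-space}, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{Bar73} D. Barnette, \emph{Graph theorems for manifolds}, Israel J. Math. \textbf{16} (1973), 62--72.

\bibitem{BPU20} H. T. Bui, G. Pineda-Villavicencio, and J. Ugon, \emph{Connectivity of cubical polytopes}, J. Combin. Theory Ser. A \textbf{169} (2020), 105126; arXiv:1801.06747.

\bibitem{BPU21} H. T. Bui, G. Pineda-Villavicencio, and J. Ugon, \emph{The linkedness of cubical polytopes: beyond the cube}, arXiv:2009.07071.

\bibitem{Kal04} G. Kalai, \emph{Polytope skeletons and paths}, Handbook of Discrete and Computational Geometry (J. E. Goodman and J. O'Rourke, eds.), 2nd ed., Chapman \& Hall/CRC, 2004.

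\bibitem{Lar70} D. G. Larman, \emph{Paths on polytopes}, Proc. London Math. Soc. (3) \textbf{20} (1970), 161--178.

\bibitem{McD89} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{PTT09} J. Pach, G. Tardos, and G. T\'oth, \emph{Indecomposable coverings}, Canad. Math. Bull. \textbf{52} (2009), 451--463.

\bibitem{Pac91} U. Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. \textbf{12} (1991), 129--145.

\bibitem{Sal67} G. T. Sallee, \emph{Incidence graphs of convex polytopes}, J. Combin. Theory \textbf{2} (1967), 466--506.

\bibitem{Zie95} G. M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
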